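\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hC}{\hat{C}}
\newcommand{\hT}{\hat{T}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ \ }

\begin{document}

\title[The Chow groups of the cross ratio variety]
{The Chow groups of the cross ratio variety from its boundary strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo and van Geemen determined the Chow groups of Naruki's
compactification of the moduli space of marked cubic surfaces, with their
$W(E_6)$-invariants, the canonical class and the representations on
divisors. We give a short proof of their theorem, by hand, from one Euler
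number, two kinds of boundary curves and one rational function.
The Chern classes and their Riemann-Roch polynomial follow as well.
\end{abstract}

\maketitle

Naruki \cite{N} compactified the moduli space $\cM^0$ of smooth marked
cubic surfaces to a smooth projective fourfold $\cC$ with an action of
$W(E_6)$, the cross ratio variety. Its Chow groups were found by Colombo
and van Geemen \cite[Theorem 2.4]{CG}. They follow cycles and divisors
from a toric variety through three blow ups and a contraction, with tables
to label the divisors. For the invariants in codimension two they work out
the intersection theory of the boundary divisors and then analyse, by
computer, the intersection matrix of $306$ classes.

Parts of their theorem have since been reached in other ways.
Casalaina-Martin, Grushevsky, Hulek and Laza obtained the Betti numbers of
$\cC/W(E_6)$ from the map to the Baily-Borel compactification
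\cite[Appendix C.4]{CGHL}. Schock \cite{S1} proved, with his theory of
quasilinear tropical compactifications, that the Chow ring of $\cC$ is
generated by boundary classes and equals the cohomology ring.

Here we prove the whole theorem from the way the components of
$\cC-\cM^0$ meet, which is recalled in section \ref{crv}. We make no
computation on the toric model, and need no tropical geometry, period map
or computer. The theorem is in section \ref{chowgr}. All strata of $\cC$
are open subsets of affine spaces, so the Chow groups are free and
generated by the strata, and the ranks come from an Euler number.
The strata of codimension two form just two orbits, and this remark replaces
the computer calculation. The other assertions come from the degrees of
divisors on boundary curves (section \ref{curves}) and from one function,
examined at two cusps (section \ref{trit}). In section \ref{chern} we
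deduce the Chern classes.

Several ideas are borrowed. The argument with the diagonal in Lemma
\ref{diag} is that of Ellingsrud and Str\o mme \cite{ES}; for its setting
of stratified varieties see \cite{T} and \cite{S1}. From \cite{CG} we
take the use of a unit $u$ together with $u-1$, the averaging of relations,
and the identification of the relations between divisors with a common
constituent of two permutation representations. The two kinds of curves
occur in Schock's work \cite{S2} on the cones of $\cC$, which also lists
the restrictions of tritangent divisors to cusp divisors.
The cohomology of $\cM^0$, and so its Euler number, is known \cite{BG}.
What we need of all this is proved below.

\section{The cross ratio variety}\label{crv}

\subsection{Six points in the plane.}\label{six}
We work over $\CC$. The space $\cM^0$ parametrizes six ordered points
$p_1,\ldots,p_6\in\PP^2$, no three on a line and not all on a conic, up to
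projectivities. Write $|ijk|=\det(p_i,p_j,p_k)$. Taking $p_1,\ldots,p_4$
to be the standard frame, $p_5=(a:b:1)$ and $p_6=(c:d:1)$, we see that
$\cM^0$ is the complement in $\Aff^4$ of $15$ irreducible hypersurfaces.
They are given by the $14$ non-constant $|ijk|$ and by the conic condition.

Forgetting $p_6$ maps $\cM^0$ to $M_{0,5}$, since five points lie on a
unique conic. Every fibre is the complement in $\PP^2$ of ten lines and a
conic. These $11$ curves meet in the $5$ points $p_i$ and in $15$ further
points, and each curve contains five of these $20$ points. So every fibre
has Euler number $3-20-11(2-5)=16$. As $e(M_{0,5})=2$, we get
$e(\cM^0)=32$.

\subsection{Roots.}\label{roots}
Let $e_0,\ldots,e_6$ be the standard basis of the Picard group of a marked
cubic surface, and put $W=W(E_6)$. We take roots up to sign.
The $36$ roots of $E_6$ are
$$
h_{ij}=e_i-e_j,\qquad h_{ijk}=e_0-e_i-e_j-e_k,\qquad
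h=2e_0-e_1-\ldots-e_6 .
$$
There are $40$ subsystems $\nu=\nu_1\cup\nu_2\cup\nu_3$ made of three
orthogonal $A_2$'s, and each $A_2\subset E_6$ lies in exactly one of them.
The ten which contain $h$ are
$$
[ijk.lmn]=\{h_{ij},h_{ik},h_{jk}\}\cup\{h_{lm},h_{ln},h_{mn}\}
\cup\{h,h_{ijk},h_{lmn}\}.
$$
The group $W$ is transitive on the roots, on the $\nu$'s and on the $45$
tritangent planes.

\subsection{The boundary and cusp divisors.}\label{input}
We take the following description of $\cC$ from the literature.
It goes back to Naruki \cite{N}. See also \cite[\S 1]{HKT} for (a),
\cite[\S\S 2.1, 2.9--2.11]{DGK} for (b), and \cite[6.2]{vG},
\cite[\S 2.1]{S2} for (c).

\begin{itemize}
\item[(a)] $\cC$ is a smooth projective $W$-equivariant compactification
of $\cM^0$, and $\cC-\cM^0$ is a divisor with simple normal crossings.
Its components are $36$ \emph{boundary divisors} $B_\alpha$ and $40$
\emph{cusp divisors} $C_\nu$, labelled equivariantly by the roots $\alpha$
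and the subsystems $\nu$. A set of components has a common point exactly
when their labels are pairwise orthogonal ($\alpha\perp\beta$) or nested
($\alpha\in\nu$). In particular the cusp divisors are disjoint.

\item[(b)] $B_\alpha$ is the divisor of nodal cubics on which $\alpha$
is, up to sign, effective. That is, for $\alpha=h_{ij}$, $h_{ijk}$, $h$,
the order of a rational function along $B_\alpha$ is its order on
$(\PP^2)^6$ along $p_i=p_j$, along $|ijk|=0$, along the locus of six points
on a conic, respectively. We write $B_{ij}$, $B_{ijk}$, $B_h$.

\item[(c)] $C_\nu\cong(\PP^1)^3$, and $B_\alpha\cong\oM_{0,6}$, the Segre
cubic blown up in its nodes. The $15$ boundary divisors and the $10$ cusp
divisors which meet $B_\alpha$ cut out on it the usual divisors
$\Delta_{ij}$ and $\Delta_{ijk}$ respectively.
\end{itemize}

We also use the standard stratification of $\oM_{0,6}$ (cf.\ \cite{K}).
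Its strata are products of spaces $M_{0,n}$, and $M_{0,n}$ is open in
$\Aff^{n-3}$, with Euler number $(-1)^{n-3}(n-3)!$. Each
$\Delta_{ij}\cong\oM_{0,5}$ is a plane blown up in four general points,
and its boundary consists of the ten $(-1)$-curves.

\subsection{The strata.}\label{strata}
Let $x_1,x_2,x_3$ be the classes of the fibres of the three projections
$C_\nu\to\PP^1$. Effective divisors on $C_\nu$ are non-negative
combinations of the $x_i$, so two disjoint irreducible surfaces in $C_\nu$
are fibres of the same projection. By (a), two of the nine surfaces
$B_\alpha\cap C_\nu$ are disjoint exactly when their roots lie in the same
$\nu_j$. So, after renumbering the factors, the roots of $\nu_j$ give three
fibres of the $j$-th projection.

The divisor $\cC-\cM^0$ stratifies $\cC$. The strata in $C_\nu$ are powers
of $M_{0,4}$, and those in $B_\alpha$ are the strata of $\oM_{0,6}$.
With \ref{six} we conclude that \emph{every stratum of $\cC$ is an open
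subset of an affine space}.

Outside the $\Delta_{ijk}$, the space $\oM_{0,6}$ has $1$, $15$, $45$, $15$
strata isomorphic to $M_{0,6}$, $M_{0,5}$, $M_{0,4}$, a point.
In $\cC$ such a stratum lies on $1$, $2$, $3$, $4$ boundary divisors
respectively. Adding $\cM^0$ and the cusp divisors,
\begin{equation}\label{euler}
e(\cC)=32+36\Bigl(-6+\frac{15\cdot 2}{2}-\frac{45}{3}+\frac{15}{4}\Bigr)
+40\cdot 8=271 .
\end{equation}

\subsection{The tritangent divisors.}
For a tritangent plane $t$, the \emph{tritangent divisor} $T_t\subset\cC$
is the closure of the locus in $\cM^0$ where the three lines in $t$ are
concurrent. These $45$ irreducible divisors are permuted by $W$ in the same
way as the planes.

\subsection{Permutation representations.}\label{perm}
The representations of $W$ on the roots, the tritangent planes and the
$\nu$'s decompose into irreducibles as
$$
\CC^{36}=\mathbf{1}\oplus\mathbf{15_q}\oplus\mathbf{20_p},\quad
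\CC^{45}=\mathbf{1}\oplus\mathbf{20_p}\oplus\mathbf{24_p},\quad
\CC^{40}=\mathbf{1}\oplus\mathbf{15'}\oplus\mathbf{24'},
$$
see \cite[p.\ 100]{Fr}, whose names we use, and \cite[p.\ 26]{At}.
Of $\mathbf{15'}$ and $\mathbf{24'}$ we use only that they are irreducible
of these dimensions. They will be identified in the proof.

\section{The Chow groups}\label{chowgr}

\subsection{}
We write $A^i(X)$ for the Chow group in codimension $i$, with a subscript
for an extension of scalars. Let $\hB$, $\hC$ and $\hT$ be the sums of all
boundary, all cusp and all tritangent divisors. The proof of Theorem
\ref{main} uses two computations, Propositions \ref{degrees} and
\ref{unit}, which depend only on section \ref{crv}.

\subsection{Lemma.}\label{diag}
Let $X$ be a smooth projective variety with a finite stratification by
open subsets $Z$ of affine spaces. Then $A^*(X)$ is generated by the
classes $[\bar Z]$, it is a free $\ZZ$-module, and the cycle map
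$A^*(X)\to H^*(X,\ZZ)$ is bijective.

\ts
For any variety $Y$ the pull-back $A_*(Y)\to A_*(Z\times Y)$ is onto
\cite[1.8, 1.9]{Fu}. By excision and induction on the strata,
$A_*(X\times Y)$ is generated by classes $[\bar Z]\times y$.
For $Y$ a point this is the first claim. For $Y=X$ it allows us to write
the diagonal as $\sum_Z[\bar Z]\times y_Z$. The diagonal acts as the
identity, so
$$
x=\sum_Z\deg(x\cdot[\bar Z])\,y_Z
$$
for all $x\in A^*(X)$, and also for all $x\in H^*(X,\ZZ)$. Hence the cycle
map is onto, and a Chow class which is torsion or homologically trivial is
zero.
\qed

\subsection{Theorem (Colombo, van Geemen).}\label{main}
\begin{enumerate}
\item The groups $A^0(\cC),\ldots,A^4(\cC)$ are free, of ranks
$1,\ 61,\ 147,\ 61,\ 1$.

\item Their subgroups of $W$-invariants have ranks $1,\ 2,\ 2,\ 2,\ 1$.
For $i=1,2,3$ a basis of $A^i(\cC)^W_\QQ$ is $\hB^i,\hC^i$. Moreover
$$
\hT=(25\hB+27\hC)/4,\qquad \hB\hC=-3\hC^2 .
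$$

\item $K_\cC=(-\hB+\hC)/4$.

\item As representations of $W$,
$$
A^1(\cC)_\CC\cong A^3(\cC)_\CC\cong
\mathbf{1}\oplus\mathbf{1}\oplus\mathbf{15_q}\oplus\mathbf{20_p}
\oplus\mathbf{24_p}.
$$

\item The $40$ cusp divisors are linearly independent in $A^1(\cC)_\CC$,
and so are the $36$ boundary divisors, and so are the $45$ tritangent
divisors. The three spans are, in this order,
$$
\mathbf{1}\oplus\mathbf{15_q}\oplus\mathbf{24_p},\qquad
\mathbf{1}\oplus\mathbf{15_q}\oplus\mathbf{20_p},\qquad
\mathbf{1}\oplus\mathbf{20_p}\oplus\mathbf{24_p}.
$$
\end{enumerate}

\ts
\emph{The ranks.}
By \ref{strata}, Lemma \ref{diag} applies to $\cC$. So the Chow groups are
free, and $A^1(\cC)$ is generated by the $76$ divisors $B_\alpha$, $C_\nu$.
The relations between these are the divisors of the units on $\cM^0$.
They form a group $R$, of rank $15$ by \ref{six}. Thus $A^1(\cC)$ has rank
$61$. By Poincar\'e duality $A^3(\cC)_\QQ$ is the dual representation of
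$A^1(\cC)_\QQ$, hence isomorphic to it. There is no odd cohomology, so by
\eqref{euler} the rank of $A^2(\cC)$ is $271-2-2\cdot 61=147$.
This proves (1).

\smallskip
\emph{The representations.}
By \ref{perm}, a $15$-dimensional subrepresentation of
$\CC^{36}\oplus\CC^{40}$ is irreducible. This applies to $R_\CC$.
The divisor of the unit $u$ in Proposition \ref{unit} involves both
boundary and cusp divisors. So the projections of $R_\CC$ to $\CC^{36}$ and
to $\CC^{40}$ are non-zero, hence injective. It follows that
$\mathbf{15'}\cong R_\CC\cong\mathbf{15_q}$, and that no relation involves
only boundary divisors or only cusp divisors. Also
$$
A^1(\cC)_\CC=L\oplus\mathbf{20_p},\qquad
L\cong\mathbf{1}\oplus\mathbf{1}\oplus\mathbf{15_q}\oplus\mathbf{24'},
$$
where $L$ is spanned by $\hB$ and the cusp divisors.

The span $S$ of the tritangent divisors is a quotient of
$\mathbf{1}\oplus\mathbf{20_p}\oplus\mathbf{24_p}$, and we show that all
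three summands survive. By Proposition \ref{unit}, the degrees of $T_t$ on
the three rulings $\gamma_{\nu,j}$ of $C_\nu$ are $1,1,0$ for $16$ of the
$\nu$ and $0,0,0$ for the others.
\begin{itemize}
\item The class $\hT$ is effective, hence non-zero. So $\mathbf{1}\subset S$.
\item A class in $L$ has equal degrees on the three rulings of any $C_\nu$
(Proposition \ref{degrees}). So $S\not\subset L$, and
$\mathbf{20_p}\subset S$.
\item The equivariant map $D\mapsto(\sum_jD\gamma_{\nu,j})_\nu$ sends $T_t$
to a non-constant vector of $\CC^{40}$. So $S$ and $\CC^{40}$ share a
non-trivial constituent. By dimension it is
$\mathbf{24_p}\cong\mathbf{24'}$.
\end{itemize}
This proves (4) and (5), and shows that $\hB,\hC$ is a basis of
$A^1(\cC)^W_\QQ$.

\smallskip
\emph{The classes $K_\cC$ and $\hT$.}
By Proposition \ref{degrees}, the class $a\hB+b\hC$ has degree $3a-b$ on
each ruling and $-2a+2b$ on a curve $\delta$. For $K_\cC$ these degrees are
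$-1$ and $1$, so $a=-1/4$ and $b=1/4$, which is (3). For $\hT$, averaging
the relation \eqref{divs} given by $u-1$ over $W$ yields $a/45=(6-1)/36$.
Summing the degrees over the $120$ rulings yields $120(3a-b)=45\cdot 32$.
So $a=25/4$ and $b=27/4$. As $A^1(\cC)$ is torsion free, both formulas hold
integrally after multiplication by $4$.

\smallskip
\emph{The invariants.}
Every stratum of codimension two lies on a boundary divisor, so $W$ moves
it into $B_h$. The group $S_6\subset W$ is transitive on the $15$ surfaces
$B_h\cap B_{ij}$ and on the $10$ surfaces $B_h\cap C_{[ijk.lmn]}$.
So these strata form two orbits, and by Lemma \ref{diag} the rank of
$A^2(\cC)^W$ is at most $2$. By (4) the rank of $A^3(\cC)^W$ is $2$, and $W$
acts trivially on $A^0(\cC)$ and $A^4(\cC)$.

Put $H=(\hB+3\hC)/4$. By Proposition \ref{degrees}, $\hB+3\hC$ restricts to
zero on each cusp divisor. Hence $\hB\hC=-3\hC^2$, that is, $H\hC=0$.
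The same proposition gives
$$
\hC^4=-40(x_1+x_2+x_3)^3=-240 .
$$
Averaging an ample class gives an ample class $aH+b\hC$. Its fourth power
$a^4H^4-240b^4$ is positive, so $H^4\neq 0$. For $i=1,2,3$, pairing with
$H^{4-i}$ and $\hC^{4-i}$ now shows that $H^i$ and $\hC^i$ are independent.
So are $\hB^i=4^iH^i+(-3)^i\hC^i$ and $\hC^i$. This completes (2).
\qed

\section{Curves on the cusp and boundary divisors}\label{curves}

\subsection{}
Let $\gamma_{\nu,j}$ be the class of the ruling of $C_\nu\cong(\PP^1)^3$
along which only the $j$-th coordinate varies. We write $\gamma$ for any of
these $120$ classes. We write $\delta$ for any curve which is the
intersection of three boundary divisors.

\subsection{Proposition.}\label{degrees}
The degree $B_\alpha\gamma_{\nu,j}$ is $1$ if $\alpha\in\nu_j$ and $0$
otherwise. The degree $C_\mu\gamma_{\nu,j}$ is $-1$ if $\mu=\nu$ and $0$
otherwise. Thus
$$
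\hB_{|C_\nu}=3(x_1+x_2+x_3),\qquad \hC_{|C_\nu}=-(x_1+x_2+x_3).
$$
If $\delta\subset B_\alpha$ then $B_\alpha\delta=-1$. The invariant
divisors have degrees
$$
\begin{array}{c|rrr}
 &\hB&\hC&K_\cC\\ \hline
\gamma&3&-1&-1\\
\delta&-2&2&1
\end{array}
$$

\ts
The degrees $B_\alpha\gamma_{\nu,j}$ follow from \ref{strata}, and distinct
cusp divisors are disjoint.

Let $\Gamma=B_\alpha\cap B_\beta\cap D$ be a curve cut out by three
components of $\cC-\cM^0$. Then $D\Gamma$ is the self-intersection of
$\Gamma$ on the surface $B_\alpha\cap B_\beta\cong\oM_{0,5}$, which is $-1$.
Taking $D=C_\nu$ gives $C_\nu\gamma_{\nu,j}=-1$. Taking $\Gamma=\delta$
shows that each of the three boundary divisors containing $\delta$ has
degree $-1$ on it. In $\oM_{0,6}$ the curve
$\delta=\Delta_{12}\cap\Delta_{34}$ is met by $\Delta_{56}$,
$\Delta_{125}$ and $\Delta_{126}$, in one point each, and by no further
component. Hence $\hB\delta=-3+1$ and $\hC\delta=2$.

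Each $\Gamma$ is a $\PP^1$ which meets the remaining components in three
points. By adjunction $(K_\cC+\hB+\hC)\Gamma=-2+3=1$, which gives the last
column.
\qed

\section{The tritangent divisors}\label{trit}

\subsection{}
Let $t$ be the tritangent plane whose lines are the strict transforms of
$p_1p_2$, $p_3p_4$ and $p_5p_6$. In $\cM^0$ the divisor $T_t$ is the zero
set of
$$
N=\det(p_1\times p_2,\;p_3\times p_4,\;p_5\times p_6)
=|134|\,|256|-|156|\,|234| .
$$
We consider the following unit $u$ on $\cM^0$:
$$
u=\frac{|134|\,|256|}{|156|\,|234|},\qquad
u-1=\frac{N}{|156|\,|234|},
$$
and we put
\begin{align*}
Z&=B_{13}+B_{14}+B_{134}+B_{25}+B_{26}+B_{256},\\
P&=B_{15}+B_{16}+B_{156}+B_{23}+B_{24}+B_{234}.
\end{align*}

\subsection{Proposition.}\label{unit}
There are integers $m_\nu$, not all zero, and $n_\nu$ such that
\begin{equation}\label{divs}
(u)=Z-P+\sum m_\nu C_\nu,\qquad
(u-1)=T_t+B_{12}-P+\sum n_\nu C_\nu .
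\end{equation}
The degrees of $T_t$ on the three rulings of $C_\nu$ are $1,1,0$, in some
order, for $16$ of the $\nu$. They are $0,0,0$ for the other $24$.

\ts
We read off the orders along the boundary divisors from \ref{input}(b).
The determinant $|ijk|$ has order one along $B_{ijk}$, $B_{ij}$, $B_{ik}$,
$B_{jk}$ and order zero along the others. The polynomial $N$ is linear in
each $p_i$, so it has order one along $T_t$, $B_{12}$, $B_{34}$ and
$B_{56}$. Up to the symmetries of the three pairs, the remaining boundary
divisors are $B_{13}$, $B_{123}$, $B_{135}$ and $B_h$. On each of these
$p_6$ can be moved so that $p_5p_6$ misses the point $p_1p_2\cap p_3p_4$,
so $N$ has order zero there. This gives \eqref{divs}.

A principal divisor has degree zero on $\gamma_{\nu,j}$, so by Proposition
\ref{degrees}
$$
m_\nu=(Z-P)\gamma_{\nu,j},\qquad
T_t\gamma_{\nu,j}=(P-B_{12})\gamma_{\nu,j}+n_\nu .
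$$
Counting roots in $\nu_1,\nu_2,\nu_3$ for two choices of $\nu$, we find
$$
\begin{array}{c|c|c}
\nu&m_\nu&(P-B_{12})\gamma_{\nu,j}\\ \hline
{[135.246]}&0&1,\ 1,\ 0\\
{[134.256]}&2&0,\ 0,\ 0
\end{array}
$$
In both cases $m_\nu\geq 0$ and $h_{13}\in\nu$. So $u$ is regular, with
value $0$, at a general point of $B_{13}\cap C_\nu$. Then $u-1$ is
invertible there, and $n_\nu=0$. The last column therefore gives the
degrees of $T_t$.

The other cusps follow by symmetry. The number of orbits of the stabilizer
of $t$ on the $\nu$'s is $\dim\mathrm{Hom}_W(\CC^{45},\CC^{40})$, which is
at most $2$ by \ref{perm}. Our two examples have different degrees, so they
represent the two orbits. The roots orthogonal to the three lines of $t$
form a $D_4$. It contains $16$ $A_2$'s, no two of them orthogonal.
So exactly $16$ of the $\nu$ have a component in this $D_4$. They form a
set preserved by the stabilizer, hence one of the two orbits. It contains
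$[135.246]$, because $h$, $h_{135}$ and $h_{246}$ are orthogonal to the
three lines.
\qed

\section{The Riemann-Roch theorem}\label{chern}

\subsection{}
The same curves give the Chern classes and the Riemann-Roch polynomial of
\cite[\S\S 5, 6]{CG}. We keep the class $H=(\hB+3\hC)/4=\hC-K_\cC$,
which has $H\gamma=0$ and $H\delta=1$. It is identified in \cite{CG} with
the hyperplane class of the map to $\PP^9$ of Coble, Allcock and Freitag.
We neither use nor reprove that identification.

\subsection{Theorem (Colombo, van Geemen).}
We have $H^4=27$, and the Chern classes of $\cC$ are
\begin{gather*}
c_1=H-\hC,\qquad c_2=2H^2=(\hB^2-9\hC^2)/8,\\
c_3=\tfrac{26}{9}H^3+\tfrac{2}{3}\hC^3
=\tfrac{13}{288}\hB^3+\tfrac{181}{96}\hC^3,\qquad c_4=271 .
\end{gather*}
For every integer $n$,
$$
\chi(\cO_\cC(nH))=\tfrac98n^4+\tfrac94n^3+\tfrac{27}{8}n^2+\tfrac94n+1 .
$$

\ts
On a surface $V=B_\alpha\cap B_\beta$ the cusp divisors cut out four
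disjoint $(-1)$-curves $\gamma$. Contracting them gives $\PP^2$, in which
the six curves $\delta$ become lines. Let $l$ be the pull-back of a line.
The degrees on these curves show that $H_{|V}=l$ and
${B_\alpha}_{|V}={B_\beta}_{|V}=-l$. In particular $H^2V=1$.

The restriction of $H$ to $B_h$ is $S_6$-invariant, so by Lemma \ref{diag}
it equals $a\sum\Delta_{ij}+b\sum\Delta_{ijk}$ for some $a,b$. The two sums
are the restrictions of $\hB-B_h$ and $\hC$. Taking degrees on curves
$\gamma,\delta\subset B_h$ gives $3a-b=0$ and $-a+2b=1$, so $a=1/5$.
As $H\hC=0$, we get $H^3B_h=15a=3$ and $H^4=H^3\hB/4=27$.

We know $c_1=-K_\cC$ and $c_4=e(\cC)$. The classes $c_2$ and $c_3$ are
invariant, so each $c_i$ is a combination of $H^i$ and $\hC^i$.
With $s=x_1+x_2+x_3=-\hC_{|C_\nu}$, the normal bundle sequence gives
$$
c(\cC)_{|C_\nu}=(1-s)\prod_j(1+2x_j)=1+s-\tfrac23s^3 .
$$
Hence $c_2=yH^2$ and $c_3=zH^3+\frac23\hC^3$ for some $y,z$. From
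$c(\cC)_{|V}=c(V)(1-l)^2$ we get
$$
y=c_2(V)-2l\,c_1(V)+l^2=7-6+1=2 .
$$
All cohomology of $\cC$ is algebraic, so $\chi(\cO_\cC)=1$, and the formula
for the Todd genus reads
$$
720=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4=213+216+324+(27z+160)-271 .
$$
Thus $z=26/9$. The expressions in $\hB$ and $\hC$ follow from
$4^iH^i=\hB^i-(-3)^i\hC^i$. Finally, by Riemann-Roch,
\begin{align*}
\chi(\cO_\cC(nH))
&=\tfrac{1}{24}\bigl(n^4H^4+2n^3H^3c_1+n^2H^2(c_1^2+c_2)+nHc_1c_2\bigr)+1\\
&=\tfrac{27}{24}(n^4+2n^3+3n^2+2n)+1 .
\end{align*}
\qed

\end{document}
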